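\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Weyl}{\mathcal{W}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{From Seifert Fibered Spaces and ADE Groups\\ to Modular Tensor Categories}
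\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Following a proposal of Cho, Gang, and Kim, it was shown by Cui, Qiu, and Wang that the Chern-Simons invariants, adjoint Reidemeister torsions, and holonomies of $\SL(2,\bbC)$-flat connections on a Seifert fibered space with three singular fibers form the modular data of a premodular category. We extend this theorem to every simple, simply connected complex group $G$ of type ADE, any number of singular fibers, and an orientable base of any genus. The simple objects are connected components of the variety of regular characters. The transparent objects are the orbit of the vacuum under the first cohomology with coefficients in the center of $G$, and this decides modularity in all cases. Three conjectures of Bonetti, Sch\"afer-Nameki, and Wu follow. The analogous statement for $G_2$ is false. We also prove that the modular data of every modular tensor category come from an admissible, though not maximal, set of $\SL(2,\bbC)$-characters of a hyperbolic homology sphere.
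\end{abstract}

\tableofcontents

\section{Introduction}

A modular tensor category (MTC) gives invariants of three manifolds. Cho, Gang, and Kim \cite{CGK} proposed a passage in the opposite direction. In their program the flat connections on a three manifold are the anyons, their Chern-Simons (CS) invariants are the spins, and their adjoint Reidemeister torsions determine the quantum dimensions. They conjectured that every MTC arises in this way from some three manifold and some Lie group.

Cui, Qiu, and Wang \cite{CQW} formulated the program mathematically for $\SL(2,\bbC)$. They carried it out for Seifert fibered spaces (SFSs) over the sphere with three singular fibers and for some SOL torus bundles, and the other SOL torus bundles were treated in \cite{CGQZ}. Among the questions left open in \cite{CQW} are the case of more singular fibers, non-self-dual categories, and hyperbolic manifolds. Later, Bonetti, Sch\"afer-Nameki, and Wu \cite{BSW} assigned a graded product of $\mathfrak{sl}_N$ quantum group categories to Seifert data over the sphere with any number of fibers. They conjectured that its simple objects correspond to components of a space of flat connections, that its modular data do not depend on the presentation of the SFS, and that its modularity is governed by $H_1(M;\bbZ_N)$. They left open the CS invariants of complex flat connections, and they regarded the torsion as ill-defined for more fibers or higher rank.

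Our main result completes the construction for all ADE groups, the class for which the six dimensional theories behind the program are expected to exist. Let $G$ be such a group, with center $Z_G$, and let $M$ be an SFS with $n\geq1$ singular fibers over an orientable surface of genus $g$, where $2g+n\geq3$. Flat connections on $M$ now come in families. We take as labels the components of the variety of regular characters, and we use the circle action to make the torsion a number. With these definitions, the CS invariants, torsions, and explicit loop operators give the twists, quantum dimensions, and $S$-matrix of a premodular category $\B$ (Theorem \ref{thm:main}). Its transparent objects form the orbit of the vacuum under $H^1(M;Z_G)$ (Theorem \ref{thm:center}). In particular, if $g=0$ and at most one singular fiber has multiplicity equal to the Coxeter number, then $\B$ is modular if and only if $H^1(M;Z_G)=0$. The other cases are decided as well. The three conjectures of \cite{BSW} follow from Proposition \ref{prop:components}, Proposition \ref{prop:choices}, and Theorem \ref{thm:center}.

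Two examples mark the limits of the theorem. Over the sphere with four or more singular fibers, the adjoint-acyclic $\SL(2,\bbC)$-characters used in \cite{CQW} never contain an admissible label set, so families cannot be avoided. For $G_2$, the CS invariants and torsions of our labels need not come from any premodular category.

We then turn to the realization conjecture. In the formulation of \cite{CQW}, a label set is a finite admissible set of adjoint-acyclic characters. We prove that, in this formulation, the modular data of every MTC come from $\SL(2,\bbC)$ and a hyperbolic integral homology sphere (Theorem \ref{thm:all}). These label sets do not contain all the adjoint-acyclic characters of the manifold, and we do not settle the conjecture under that further requirement.

The paper is organized as follows. Sec.~\ref{sec:inv} computes the CS invariants and torsions of SFSs and recalls how modular data are read off from them. Sec.~\ref{sec:SFS} determines the labels and proves the main theorems. Sec.~\ref{sec:hyp} treats hyperbolic manifolds, and Sec.~\ref{sec:open} lists open questions.

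\section{Classical invariants and candidate modular data}\label{sec:inv}

\subsection{Lie groups and Seifert fibered spaces}

Let $G$ be a simple, simply connected complex Lie group. Denote its Lie algebra by $\g$, its rank by $\ell$, its Weyl group by $\Weyl$, and its Coxeter number by $h_G$. Fix a maximal torus $T$ and write $\e(\xi)=\exp(2\pi i\xi)\in T$. Let $Q\subset P$ be the coroot and coweight lattices, and let $\delta$ be half the sum of the positive coroots. The map $\e$ identifies $P/Q$ with $Z_G$, and $[\mu]$ denotes the class of $\mu\in P$. The exponent of $Z_G$ divides $h_G$. The invariant form $(\ ,\ )$ on $\g$ is scaled so that short coroots have squared length $2$. For a positive integer $p$, set
\[
\mathcal{A}_p=\{\mu\in P\ |\ 0<\alpha(\mu)<p\text{ for all roots }\alpha>0\},\qquad
\Delta(\xi)=\prod_{\alpha>0}2\sin\pi\alpha(\xi).
\]
Call $\mu\in P/pQ$ regular if no $\alpha(\mu)$ is divisible by $p$. The group $\Weyl$ acts freely on the regular elements, and $\mathcal{A}_p$ is a set of orbit representatives. Thus $\mu\mapsto\e(\mu/p)$ identifies $\mathcal{A}_p$ with the set of regular conjugacy classes of $G$ whose $p$-th power is central. The set $\mathcal{A}_p$ is empty for $p<h_G$ and equals $\{\delta\}$ for $p=h_G$.

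Throughout, $M=\{0;(o,g);(p_1,q_1),\dots,(p_n,q_n)\}$, where $p_k\geq2$, each pair $(p_k,q_k)$ is co-prime, $n\geq1$, and $2g+n\geq3$. Its fundamental group is
\[
\pi=\Bigl\langle a_j,b_j,x_k,h\ \Big|\ h\text{ central},\ x_k^{p_k}h^{q_k}=1,\ x_1\cdots x_n\prod_{j=1}^g[a_j,b_j]=1\Bigr\rangle.
\]
If $p_ks_k-q_kr_k=1$, then $f_k=x_k^{r_k}h^{s_k}$ represents the $k$-th singular fiber, and
\begin{equation}\label{equ:core}
f_k^{p_k}=h,\qquad f_k^{-q_k}=x_k.
\end{equation}
So if $\rho\colon\pi\to G$ sends $h$ to $z\in Z_G$, then $\rho(f_k)\sim\e(\mu_k/p_k)$ for some $\mu_k\in P$ with $[\mu_k]=z$. Here $\sim$ denotes conjugacy.

Decompose $M$ as $(F\times S^1)\cup N_1\cup\dots\cup N_n$, where $F$ is a surface of genus $g$ with $n$ boundary circles and the $N_k$ are solid tori. On a collar of $\partial N_k$ in $F\times S^1$ we use coordinates $(r,s,t)\in[0,2]\times(\bbR/\bbZ)^2$, with $r=0$ on $\partial N_k$, $s$ along $x_k$, and $t$ along $h$. We orient $M$ by $dr\wedge ds\wedge dt$, which agrees with \cite{CQW}.

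\subsection{Chern-Simons invariant}

Every $G$-bundle over a closed oriented three manifold is trivial. For a connection $A$, written in any global frame,
\[
\CS(A)=\frac{1}{8\pi^2}\int\Bigl((dA\wedge A)+\frac13(A\wedge[A\wedge A])\Bigr)\mod 1.
\]
The formula below is known for $\mathrm{SU}(2)$ \cite{Auckly,KK}, $\mathrm{SU}(N)$ \cite{Nishi}, and $\SL(2,\bbC)$ \cite{CQW}. A component of the complex representation variety need not contain a unitary representation, so we give a direct proof.

\begin{proposition}\label{prop:CS}
If $\rho(h)=z$ is central and $\rho(f_k)\sim\e(\mu_k/p_k)$, then
\[
\CS(\rho)=-\sum_{k=1}^n\frac{q_k(\mu_k,\mu_k)}{2p_k}\mod 1.
\]
\end{proposition}
\begin{proof}
Let $A$ be the flat connection and set $\xi_k=-q_k\mu_k/p_k$. The form $dt-(q_k/p_k)ds$ extends from the $k$-th collar to a closed form on $N_k$ with period $1/p_k$ on the core. Hence there is a frame $\phi_k$ over $N_k$ and its collar in which $A$ is $-2\pi i\mu_k$ times this form.

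Since $G$ is simply connected, the restrictions of the $\phi_k$ to the slices $t=0$ of the collars extend to a frame over $F\times\{0\}$. Parallel transport along the fibers gives a frame $\phi$ over $F\times\bbR$ with $\phi(t+1)=\phi(t)z$. In this frame $A$ is pulled back from $F$. On the $k$-th collar, $\phi=\phi_k\e(t\mu_k)$ and $A=-2\pi i\,\xi_k\,ds$.

Let $b(r)$ be a smooth function equal to $1$ near $r=0$ and to $0$ for $r\geq\frac12$. Define a connection $A_0$ to be $A$ on each $N_k$ and, in the frame $\phi$, to be $-2\pi i\,b(r)\xi_k\,ds$ on the collars and $0$ elsewhere. This is well defined because $z$ is central. The difference $\CS(A)-\CS(A_0)$ is the integral of the gauge invariant transgression $3$-form. That form vanishes on the $N_k$, and elsewhere it is pulled back from the surface $F$. Therefore $\CS(A)=\CS(A_0)$.

Choose $\nu\in P$ with $[\nu]=z$. As $G$ is simply connected, there are maps $\gamma_k\colon[1,2]\times\bbR\to G$ with $\gamma_k(r,t+1)=\gamma_k(r,t)z^{-1}$ that equal $\e(-t\mu_k)$ near $r=1$ and $\e(-t\nu)$ near $r=2$. We obtain a global frame by using $\phi_k$ on $N_k$ and for $r\leq1$, $\phi\gamma_k$ for $1\leq r\leq2$, and $\phi\,\e(-t\nu)$ elsewhere. In this frame $A_0$ depends on only two variables for $1\leq r\leq 2$, and it is closed and Abelian off the collars. So its CS form is supported in the regions $0\leq r\leq1$, where $A_0=-2\pi i(b(r)\xi_k\,ds+\mu_k\,dt)$. It follows that
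\[
\CS(A_0)=-\frac12\sum_k(\xi_k,\mu_k)\int_0^1b'(r)\,dr=\frac12\sum_k(\xi_k,\mu_k).\qedhere
\]
\end{proof}

\subsection{Adjoint Reidemeister torsion}

We follow the conventions of \cite[Sec.~2.4]{CQW}. Torsions are taken in absolute value, and an isomorphism $C_{i+1}\to C_i$ with matrix $J$ has torsion $|\det J|^{(-1)^{i+1}}$. We use the multiplicativity of torsion in short exact sequences \cite{Milnor}. In this subsection homology has coefficients in $\g$ twisted by $\Ad\circ\rho$.

Suppose $\rho(h)$ is central and $\pi$ fixes no nonzero vector of $\g$. The second condition, written $\g^\pi=0$, holds for every irreducible $\rho$, and it gives $H_0(M)=H_3(M)=0$. Since $\Ad\,\rho(h)=1$, the circle action on $M$ lifts to the local system. Sweeping cycles along the orbits defines maps $\kappa\colon H_i\to H_{i+1}$ for $M$ and its invariant subspaces, and these maps commute with inclusions.

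\begin{definition}
If $\kappa\colon H_1(M)\to H_2(M)$ is an isomorphism, $\Tor(\rho)$ is the torsion of the twisted chain complex with respect to a basis $\mathbf b$ of $H_1(M)$ and the basis $\kappa(\mathbf b)$ of $H_2(M)$.
\end{definition}

A change of $\mathbf b$ cancels between degrees one and two, so $\Tor(\rho)$ is a well-defined number. For adjoint-acyclic $\rho$ it is the usual adjoint torsion. The next formula extends those of \cite{Freed,CQW}. For compact groups, Charles and Jeffrey \cite{CJ} obtained its counterpart by comparing the torsion with the symplectic volume.

\begin{proposition}\label{prop:tor}
Suppose $\rho(h)$ is central and $\g^\pi=0$. Let $\g_k\subset\g$ be the subspace fixed by $\rho(f_k)$. Then $\kappa\colon H_1(M)\to H_2(M)$ is an isomorphism between spaces of dimension $(2g+n-2)\dim\g-\sum_k\dim\g_k$, and
\[
\Tor(\rho)=\prod_{k=1}^n\frac{p_k^{\dim\g_k}}{\bigl|\det\bigl(1-\Ad\,\rho(f_k)\bigr)|_{\g/\g_k}\bigr|}.
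\]
In particular, if each $\rho(f_k)\sim\e(\mu_k/p_k)$ is regular, then
\begin{equation}\label{equ:tor}
\Tor(\rho)=\prod_{k=1}^n\frac{p_k^{\ell}}{\Delta(\mu_k/p_k)^2}.
\end{equation}
\end{proposition}
\begin{proof}
Let $E=F\times S^1$. Since $\pi$ is generated by $\pi_1(F)$ and $h$, we have $H_0(F)=0$. So the homology of $F$ lies in degree one and has dimension $(2g+n-2)\dim\g$. The chain complex of $E$ is the direct sum of that of $F$ and a copy shifted by one degree. Hence $H_0(E)=0$, $H_1(E)=H_1(F)$, and $\kappa\colon H_1(E)\to H_2(E)$ is an isomorphism. For bases matched by $\kappa$, the torsion of $E$ is $1$.

The pair $(M,E)$ has one $2$-cell and one $3$-cell in each $N_k$, with boundary map $1-\Ad\,\rho(f_k)^{\pm1}$. This map is semisimple, so $H_3(M,E)$ and $H_2(M,E)$ are both identified with $\bigoplus_k\g_k$. If we use the same basis in both degrees, the torsion of the pair is the reciprocal of the product of the denominators in the statement.

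Define $j\colon\bigoplus_k\g_k\to H_1(E)$ by $j(v)=\sum_kx_k\otimes v_k$. The connecting map $H_3(M,E)\to H_2(E)$ is $\pm\kappa j$. It is injective because $H_3(M)=0$, so $j$ is injective. The meridian disk of $N_k$ has boundary $p_kx_k+q_kh$, and $h\otimes v_k\in\kappa H_0(E)=0$. So the connecting map $H_2(M,E)\to H_1(E)$ is $j\mathbf p$, where $\mathbf p$ multiplies $\g_k$ by $p_k$. The long exact sequence therefore splits into
\begin{gather*}
0\longrightarrow\textstyle\bigoplus_k\g_k\xrightarrow{\ \pm\kappa j\ }H_2(E)\longrightarrow H_2(M)\longrightarrow0,\\
0\longrightarrow\textstyle\bigoplus_k\g_k\xrightarrow{\ j\mathbf p\ }H_1(E)\longrightarrow H_1(M)\longrightarrow0.
\end{gather*}
Thus $\kappa$ induces an isomorphism $H_1(M)\to H_2(M)$, and the dimension is as stated. With bases matched by $\kappa$, the torsions of the two sequences cancel except for the factor $\det\mathbf p=\prod_kp_k^{\dim\g_k}$. Multiplicativity gives the formula.
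\end{proof}

\subsection{Candidate modular data}

Let $\B$ be a premodular category with twists $\theta_\lambda$, quantum dimensions $d_\lambda$, and $D^2=\sum d_\lambda^2$. Let $\tilde S_{\lambda\beta}$ be the trace of the double braiding on $\lambda^*\otimes\beta$. A simple object $\beta$ is \emph{transparent} if $\tilde S_{\lambda\beta}=d_\lambda d_\beta$ for all $\lambda$. The category is modular exactly when the unit is the only such object \cite{Brug}. Transparent objects have twist $\pm1$ and integer dimension, and by \cite[Sec.~6.2]{DGNO},
\begin{equation}\label{equ:gauss}
\Bigl|\sum_\lambda\theta_\lambda d_\lambda^2\Bigr|^2=D^2\sum_{\beta\text{ transparent}}\theta_\beta d_\beta^2.
\end{equation}

Now consider finitely many representations $\rho_\lambda$ of a three manifold group to $G$, one of which is the vacuum $\rho_0$. A \emph{loop operator} is a pair $(a,V)$, where $a$ is an element of the group and $V$ is an irreducible representation of $G$. Given finitely many loop operators $(a_{\lambda,k},V_{\lambda,k})$ for each $\lambda$, set
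\[
W_\beta(\lambda)=\prod_k\Tr_{V_{\lambda,k}}\rho_\beta(a_{\lambda,k}).
\]

\begin{definition}\label{def:produce}
These choices \emph{produce the modular data of $\B$ with constant $K$} if the labels $\lambda$ correspond bijectively to the simple objects of $\B$, with $0$ the unit, and
\[
\theta_\lambda=e^{-2\pi i(\CS(\rho_\lambda)-\CS(\rho_0))},\qquad
\frac{D^2}{d_\lambda^2}=K\,\Tor(\rho_\lambda),\qquad
\tilde S_{\lambda\beta}=W_\beta(\lambda)W_0(\beta).
\]
\end{definition}

This is the dictionary of \cite{CGK,CQW}, where $G=\SL(2,\bbC)$ and $K=2$. If $\B$ is modular, then Equation \ref{equ:gauss} gives
\begin{equation}\label{equ:admissible}
\sum_\lambda\frac1{K\,\Tor(\rho_\lambda)}=1,\qquad
\Bigl|\sum_\lambda\frac{e^{-2\pi i\,\CS(\rho_\lambda)}}{K\,\Tor(\rho_\lambda)}\Bigr|=\frac1{\sqrt{K\,\Tor(\rho_0)}}.
\end{equation}
For a $\bbZ_2$-homology sphere these are the conditions that define an \emph{admissible} label set in \cite{CQW}. The first of them is required there for every manifold.

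\section{Modular tensor categories from Seifert fibered spaces}\label{sec:SFS}

\subsection{Components of the character variety}

A representation $\rho\colon\pi\to G$ is \emph{regular} if $\rho(h)$ is central and every $\rho(x_k)$, equivalently every $\rho(f_k)$, is a regular element. For $\SL(2,\bbC)$ and $(g,n)=(0,3)$, the regular characters are the non-Abelian characters of \cite{CQW}. The \emph{labels} of $M$ are the connected components of the variety of regular characters. Set
\[
L(M)=\bigl\{\mu\in\mathcal{A}_{p_1}\times\dots\times\mathcal{A}_{p_n}\ \big|\ [\mu_1]=\dots=[\mu_n]\bigr\}.
\]
For $\mu\in L(M)$, let $Y_\mu$ be the variety of representations with $\rho(f_k)\sim\e(\mu_k/p_k)$ for all $k$. The images of the $Y_\mu$ partition the variety of regular characters into closed subsets. Recall that $\rho$ is irreducible if its image lies in no proper parabolic subgroup.

\begin{proposition}\label{prop:components}
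For every $\mu\in L(M)$, the image of $Y_\mu$ in the character variety is connected, and $Y_\mu$ contains a representation with $\g^\pi=0$. Hence the labels of $M$ are indexed by $L(M)$. Unless $G=\SL(2,\bbC)$ and $2g+n=3$, the variety $Y_\mu$ is irreducible and the irreducible representations are dense in it.
\end{proposition}

The proof counts points over finite fields, a method used for triples of regular semisimple elements by Guralnick and Malle \cite{GM}. We need the following theorem of Liebeck and Shalev \cite[Theorem 1.1]{LS}.

\medskip
\noindent\textbf{Fact.} For fixed $s>2/h_G$, the sum of $\chi(1)^{-s}$ over the irreducible characters $\chi$ of $G(\bbF_v)$ tends to $1$ as $v\to\infty$.

\begin{proof}[Proof of Proposition \ref{prop:components}]
We first dispose of the two exceptional cases for $\SL(2,\bbC)$. If $(g,n)=(0,3)$, the image of $Y_\mu$ is a single character, which comes from a non-Abelian representation \cite[Sec.~3.1]{CQW}. If $(g,n)=(1,1)$, the image is the irreducible Fricke surface $x^2+y^2+z^2-xyz-2=\Tr\rho(x_1)$, and $[\rho(a_1),\rho(b_1)]\neq I$. A non-Abelian subgroup of $\SL(2,\bbC)$ fixes no nonzero vector of $\g$, so both cases follow.

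In all other cases $m:=2g+n-2$ exceeds $2/h_G$. Let $C_k$ be the conjugacy class of the regular element $t_k=\e(-q_k\mu_k/p_k)$. By Equation \ref{equ:core}, $Y_\mu$ is the fiber over $1$ of the map $G^{2g}\times\prod_kC_k\to G$ given by the last relator of $\pi$. So every irreducible component of $Y_\mu$ has dimension at least
\[
d=(m+1)\dim G-n\ell.
\]

Choose a number field over which the $t_k$ and all these components are defined. Let $v$ be a large prime that splits completely in it, and let $\Gamma=G(\bbF_v)$. The centralizer of $t_k$ is the connected group $T$, so by Lang's theorem $C_k(\bbF_v)$ is a single conjugacy class of $\Gamma$. The Frobenius formula reads
\[
|Y_\mu(\bbF_v)|=\frac{|\Gamma|^{m+1}}{(v-1)^{n\ell}}\sum_\chi\frac{\chi(t_1)\cdots\chi(t_n)}{\chi(1)^m}.
\]
We claim that $|\chi(t_k)|\leq|\Weyl|$. Let $B=T(\bbF_v)U$ be a Borel subgroup of $\Gamma$. As $t_k$ is regular, every element of $t_kU$ is conjugate to $t_k$. Therefore $\chi(t_k)$ is the trace of $t_k$ on the $U$-fixed vectors. An irreducible representation with nonzero $U$-fixed vectors embeds in the representation induced from a character of $B/U$. By the Bruhat decomposition, the $U$-fixed space of the latter has dimension $|\Weyl|$. This proves the claim.

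The Fact now gives $|Y_\mu(\bbF_v)|=(1+o(1))v^d$. By the Lang-Weil estimate \cite{LW}, $Y_\mu$ has dimension $d$ and exactly one component of that dimension. There are no smaller components, so $Y_\mu$ is nonempty and irreducible.

It remains to show that the reducible representations form a subset of dimension less than $d$. Fix a proper standard parabolic subgroup $\Pi$ with Lie algebra $\mathfrak p$, nilradical $\mathfrak u$, and Levi quotient $\mathfrak l$. Let $j$ be the dimension of the center of $\mathfrak l$, which is the number of simple roots in $\mathfrak u$. Consider the $\rho\in Y_\mu$ for which $\Pi$ is minimal among the parabolic subgroups containing the image. The elements $\rho(x_k)$ lie in finitely many $\Pi$-conjugacy classes $C_k'$, each of dimension $\dim\Pi-\ell$.

The differential at $\rho$ of the relator map $\Pi^{2g}\times\prod_kC_k'\to\Pi$ has image $\sum_{\gamma\in\pi}(1-\Ad\,\rho(\gamma))\mathfrak p$. Its cokernel is thus the space of coinvariants $\mathfrak p_\pi$. This equals $\mathfrak l_\pi$, because $1-\Ad\,\rho(x_1)$ is invertible on $\mathfrak u$. By the minimality of $\Pi$, the image of $\rho$ in the Levi quotient is irreducible. The stabilizer of a nonzero vector of $[\mathfrak l,\mathfrak l]$ lies in a proper parabolic subgroup of that quotient, so $\dim\mathfrak l_\pi=\dim\mathfrak l^\pi=j$. Hence these $\rho$, together with their $G$-conjugates, form a set of dimension at most
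\[
(m+1)\dim\Pi-n\ell+j+\dim G/\Pi=d-m\dim\mathfrak u+j.
\]
If $\ell\geq2$, then $\mathfrak u$ contains the highest root, which is not simple, so $\dim\mathfrak u>j$. If $\ell=1$, then $\dim\mathfrak u=j=1$ and $m\geq2$. In both cases the bound is less than $d$.
\end{proof}

\begin{remark}
The anyonic flat connections of \cite{BSW} are the regular $\SL(N,\bbC)$-representations with $\g^\pi=0$. They form a nonempty Zariski open subset of each $Y_\mu$, so Proposition \ref{prop:components} proves \cite[Conjecture 1]{BSW}. For $N=2$ and $n=3$, representations with the same character must be identified, as in \cite{CQW}.
\end{remark}

\subsection{Modular data from Seifert fibered spaces}

From here until Sec.~\ref{subsec:examples}, $G$ is of type ADE, and we identify $P$ with the weight lattice. The form induces a perfect pairing $\langle[\lambda],[\nu]\rangle=e^{2\pi i(\lambda,\nu)}$ on $Z_G$. Let $V_\lambda$ be the irreducible representation with highest weight $\lambda$. Its character is $\chi_\lambda=a_{\lambda+\delta}/a_\delta$, where $a_\mu(y)=\sum_{w\in\Weyl}\det(w)\,y^{w\mu}$ for $y\in T$. If $y^p$ is central, then
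\begin{equation}\label{equ:alt}
a_{w\mu+p\nu}(y)=\det(w)\,\langle[\nu],y^p\rangle\,a_\mu(y),\qquad w\in\Weyl,\ \nu\in P.
\end{equation}

For $p\geq h_G$ and $c$ co-prime to $p$, there is a premodular category $\C(p,c)$ whose simple objects are the weights $\lambda$ with $\lambda+\delta\in\mathcal{A}_p$. It is graded by $[\lambda]\in Z_G$, and its modular data are
\begin{equation}\label{equ:qg}
\begin{gathered}
\theta_\lambda=e^{\pi ic(\lambda,\lambda+2\delta)/p},\qquad
d_\lambda=\chi_\lambda\bigl(\e(-c\delta/p)\bigr)=\frac{\Delta(c(\lambda+\delta)/p)}{\Delta(c\delta/p)},\\
\tilde S_{\lambda\beta}=\chi_\lambda\bigl(\e(-c(\beta+\delta)/p)\bigr)\,d_\beta.
\end{gathered}
\end{equation}
For $c=1$ this is the quantum group MTC of $G$ at level $p-h_G$ \cite{BK,Sawin}. For $c$ co-prime to $2p|Z_G|$ it is a Galois conjugate of that category. Any other value is reached from one of these by a shift $c\mapsto c+jp$. The shift is realized by the graded product \cite[Sec.~3.5]{CQW} with the pointed premodular category on $Z_G$ that has twists $e^{\pi ij(\lambda,\lambda+2\delta)}$ and dimensions $e^{2\pi ij(\lambda,\delta)}$.

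\begin{lemma}\label{lem:parseval}
If $p>h_G$, the elements $w\delta$, $w\in\Weyl$, are distinct modulo $pP$, and for each $z\in Z_G$,
\[
\sum_{\mu\in\mathcal{A}_p,\ [\mu]=z}\Delta(\mu/p)^2=p^\ell.
\]
If $p=h_G$, then $\Delta(\delta/p)^2=|Z_G|\,p^\ell$.
\end{lemma}
\begin{proof}
Let $p>h_G$ and suppose $w\delta\equiv\delta\bmod pP$. For each simple root $\alpha$, the height of $w^{-1}\alpha$ is then $1$ modulo $p$. Heights have absolute value at most $h_G-1<p-1$, so this height is $1$. Thus $w$ permutes the simple roots, and $w=1$. It follows that the $w\delta$ define distinct characters of $Q/pQ$. By orthogonality, the sum of $\Delta(\mu/p)^2=|a_\delta(\e(\mu/p))|^2$ over the $\mu\in P/pQ$ of class $z$ is $|\Weyl|p^\ell$. Only regular $\mu$ contribute, and these lie in free orbits, which gives the formula. For $p=h_G$, the $w\delta$ are still distinct modulo $pQ$, and we apply the same argument to all of $P/pQ$.
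\end{proof}

Assume $p_k\geq h_G$ for all $k$, since otherwise $M$ has no labels. Let $n_0$ be the number of $k$ with $p_k=h_G$. Choose integers $u_k$ co-prime to $2|Z_G|$ with $u_kq_k\equiv1\bmod p_k$, and set $c_k=q_ku_k^2$. Define
\[
\B=\bigoplus_{\gamma\in Z_G}\ \boxtimes_{k=1}^n\,\C(p_k,c_k)_{u_k^{-1}\gamma}.
\]
This is a premodular subcategory of the Deligne product. Its simple objects are the tuples $\lambda=(\lambda_k)$ for which $u_k[\lambda_k]$ is independent of $k$, and we call this common class $\deg\lambda$. To $\lambda$ we assign a representation $\rho_\lambda$ with $\g^\pi=0$, and loop operators, by
\begin{equation}\label{equ:assign}
\rho_\lambda(f_k)\sim\e\bigl(u_k(\lambda_k+\delta)/p_k\bigr),\qquad
\lambda\mapsto\bigl\{(x_k^{u_k},V_{\lambda_k})\ \big|\ k=1,\dots,n\bigr\}.
\end{equation}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be simple, simply connected, and of type ADE. Let $M=\{0;(o,g);(p_1,q_1),\dots,(p_n,q_n)\}$ with $n\geq1$, $2g+n\geq3$, and all $p_k\geq h_G$. Then Equation \ref{equ:assign} defines a bijection from the simple objects of $\B$ to the set of all labels of $M$. These labels and loop operators produce the modular data of $\B$ with constant
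\[
K=|Z_G|^{\max(n_0,1)}.
\]
\end{theorem}
\begin{proof}
Multiplication by $u_k$ is a $\Weyl$-equivariant automorphism of $P/p_kQ$ that preserves regularity, so it permutes the regular orbits. Since $u_k$ is odd and $2\delta\in Q$, we have $[u_k(\lambda_k+\delta)]=u_k[\lambda_k]+[\delta]$. So the condition defining $L(M)$ is the condition defining the simple objects of $\B$. By Proposition \ref{prop:components}, the $\rho_\lambda$ exist and represent each label once.

For the twists, Proposition \ref{prop:CS} gives
\[
\CS(\rho_\lambda)-\CS(\rho_0)=-\sum_k\frac{c_k(\lambda_k,\lambda_k+2\delta)}{2p_k},
\]
in agreement with Equation \ref{equ:qg}.

For the $S$-matrix, Equation \ref{equ:core} gives $\rho_\beta(x_k^{u_k})\sim\e(-c_k(\beta_k+\delta)/p_k)$. By Equation \ref{equ:qg}, $W_0(\beta)=d_\beta$ and $W_\beta(\lambda)W_0(\beta)=\tilde S_{\lambda\beta}$.

For the dimensions, note that $\Delta^2$ is invariant under translation by $P$ and that $c_k\equiv u_k\bmod p_k$. Equations \ref{equ:tor} and \ref{equ:qg} then give $d_\lambda^2=\Tor(\rho_0)/\Tor(\rho_\lambda)$. Moreover,
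\[
\sum_\lambda\frac1{\Tor(\rho_\lambda)}=\sum_{z\in Z_G}\ \prod_{k=1}^n\ \sum_{\mu\in\mathcal{A}_{p_k},\,[\mu]=z}\frac{\Delta(\mu/p_k)^2}{p_k^\ell}.
\]
By Lemma \ref{lem:parseval}, every $z$ contributes $1$ if $n_0=0$. If $n_0\geq1$, only $z=[\delta]$ contributes, and it contributes $|Z_G|^{n_0}$. The sum is $K$ in both cases, so $D^2=K\,\Tor(\rho_0)$.
\end{proof}

\begin{remark}\label{rem:compare}
For $\SL(2,\bbC)$ and $(g,n)=(0,3)$, choose $u_kq_k\equiv1\bmod4p_k$ whenever $q_k$ is odd. We then recover \cite[Theorem 3.4]{CQW}, except that the auxiliary sign $\epsilon=-1$ used there multiplies $\tilde S_{\lambda\beta}$ by $(-1)^{\deg\lambda+\deg\beta}$. For $\SL(N,\bbC)$ with all $q_k$ co-prime to $N$, choose $u_kq_k\equiv1$ modulo $2Np_k$ if $N$ is even and modulo $Np_k$ if $N$ is odd. Then $\B$ has the modular data of the category $\mathsf{RFC}(\mathfrak{sl}(N),M)$ of \cite{BSW}.
\end{remark}

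\subsection{Transparent objects and modularity}

The group $H^1(M;Z_G)$ of central representations acts on the labels by multiplication. Write $Z_G$ additively, and set $\sigma_k=\sigma(f_k)$ for $\sigma\in H^1(M;Z_G)$. By the presentation of $\pi$, the tuples $(\sigma_k)$ that occur are the solutions of
\begin{equation}\label{equ:H1}
p_1\sigma_1=\dots=p_n\sigma_n,\qquad\sum_kq_k\sigma_k=0.
\end{equation}
The kernel of $\sigma\mapsto(\sigma_k)$ is $H^1(\Sigma_g;Z_G)$, where $\Sigma_g$ is the base surface.

\begin{theorem}\label{thm:center}
The transparent simple objects of $\B$ are exactly the labels in the orbit of the vacuum under $H^1(M;Z_G)$. Moreover:
\begin{enumerate}
\item If $n_0\leq1$, this orbit is in bijection with $H^1(M;Z_G)/H^1(\Sigma_g;Z_G)$. In particular, for $g=0$, $\B$ is modular if and only if $H^1(M;Z_G)=0$.
\item If $n_0\geq1$, $\B$ is modular if and only if every $p_k>h_G$ is co-prime to $|Z_G|$.
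\end{enumerate}
\end{theorem}
\begin{proof}
Suppose a label $\beta$ satisfies
\begin{equation}\label{equ:shift}
\rho_\beta(f_k)\sim\sigma_k\,\rho_0(f_k)\quad\text{for some }\sigma_1,\dots,\sigma_n\in Z_G.
\end{equation}
A central element $\zeta$ acts on $V_{\lambda_k}$ by $\langle[\lambda_k],\zeta\rangle$. Since $x_k=f_k^{-q_k}$, we get
\begin{equation}\label{equ:charge}
W_\beta(\lambda)=\Bigl\langle\deg\lambda,-\sum_kq_k\sigma_k\Bigr\rangle\,d_\lambda.
\end{equation}
By Equation \ref{equ:H1}, every label in the orbit of the vacuum is transparent.

Conversely, let $\beta$ be transparent. Fix $k$, and set $y=\e(-c_k(\beta_k+\delta)/p_k)$ and $y_0=\e(-c_k\delta/p_k)$. For $\eta\in Q$ with $\eta+\delta\in\mathcal{A}_{p_k}$, the tuple with $k$-th entry $\eta$ and other entries $0$ is an object of $\B$. Hence $\chi_\eta(y)=\chi_\eta(y_0)$. By Equation \ref{equ:alt}, on regular elements with central $p_k$-th power, the character of any dominant weight in $Q$ is either zero or one of these characters up to sign. So all irreducible characters of $G/Z_G$ agree at $y$ and $y_0$, and these two semisimple elements are conjugate in $G/Z_G$. As $c_k$ is co-prime to $p_k$, this means that $\beta_k+\delta\equiv w\delta\bmod p_kP$ for some $w\in\Weyl$. Therefore Equation \ref{equ:shift} holds.

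Taking $p_k$-th powers in Equation \ref{equ:shift} shows that $p_k\sigma_k$ is independent of $k$. If $n_0=0$, every degree occurs in $\B$ by Lemma \ref{lem:parseval}, so Equation \ref{equ:charge} forces $\sum q_k\sigma_k=0$. Suppose instead that some $p_k=h_G$. Then $\mathcal{A}_{p_k}$ has one element and $p_kZ_G=0$, so this $\sigma_k$ may be chosen freely. Since $q_k$ is invertible on $Z_G$, we can again arrange that $\sum q_k\sigma_k=0$. In both cases $\beta$ lies in the orbit of the vacuum.

Finally, we compute the stabilizer of the vacuum. Let $\sigma_k=[\nu]$. If $\sigma_k\rho_0(f_k)\sim\rho_0(f_k)$, then $u_k\delta+p_k\nu\equiv u_kw\delta\bmod p_kQ$ for some $w$. When $p_k>h_G$, Lemma \ref{lem:parseval} gives $w=1$, and so $\sigma_k=0$. Thus $\sigma$ fixes the vacuum exactly when $\sigma_k=0$ for all $k$ with $p_k>h_G$. If $n_0\leq1$, Equation \ref{equ:H1} then forces every $\sigma_k$ to vanish, which proves (1). If $n_0\geq1$, the only condition that Equation \ref{equ:H1} places on the $\sigma_k$ with $p_k>h_G$ is $p_k\sigma_k=0$, which proves (2).
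\end{proof}

\begin{remark}
Since $H^1(M;\bbZ_N)$ is dual to $H_1(M;\bbZ_N)$, part (1) proves the modularity conjecture of \cite{BSW}. It was noticed there that $(p_1,p_2,p_3)=(2,2,5)$ gives a modular category for $\SL(2,\bbC)$, although $M$ is not a $\bbZ_2$-homology sphere. Part (2), with $n_0\geq2$, lists all exceptions of this kind. They must also be excluded from \cite[Proposition 3.6]{CQW}.
\end{remark}

\subsection{Dependence on the choices}

The category $\B$ was defined using a presentation of $M$ and the integers $u_k$, which select the vacuum. Set
\[
\varepsilon=\sum_k\frac{u_kq_k-1}{p_k}\bmod2,\qquad\sgn(\gamma)=\langle\gamma,[\delta]\rangle=\pm1.
\]

\begin{proposition}\label{prop:choices}
\begin{enumerate}
\item Replacing $q_k$ by $q_k+m_kp_k$, with $\sum m_k=0$ and the same $u_k$, changes neither $\varepsilon$ nor the modular data of $\B$.
\item For a second choice $u_k'$ with parity $\varepsilon'$, there is a bijection $\lambda\mapsto\lambda'$ of simple objects such that
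\[
\tilde S_{\lambda'\beta'}=\tilde S_{\lambda\beta},\qquad\theta_{\lambda'}=\sgn(\deg\lambda)^{\varepsilon'-\varepsilon}\,\theta_\lambda.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The parity changes by $\sum u_km_k$, which is even. The oriented manifold and the elements $f_k$ are unchanged, and so are the $\rho_\lambda$ and their CS invariants. The element $x_k$ becomes $x_kh^{-m_k}$. This multiplies $W_\beta(\lambda)$ by $\langle\deg\lambda,\rho_\beta(h)\rangle^{-\sum m_k}=1$.

(2) Write $u_k'=u_k+j_kp_k$, so that $\varepsilon'-\varepsilon=\sum j_kq_k$. The integer $j_kp_k$ is even, and hence so is $j_k(1+q_k)$. Define $\lambda_k'$ and $w_k\in\Weyl$ by
\begin{equation}\label{equ:relabel}
u_k'(\lambda_k'+\delta)\equiv w_k\bigl(u_k(\lambda_k+\delta)+j_kp_k\delta\bigr)\bmod p_kQ.
\end{equation}
This is a bijection that preserves the vacuum and the degree $\gamma=\deg\lambda$. It adds $j_kp_k\delta$ to $\mu_k$, so the formula for the twists follows from Proposition \ref{prop:CS}.

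Reducing Equation \ref{equ:relabel} modulo $p_kP$ gives $\lambda_k'+\delta=w_k(\lambda_k+\delta)+p_k\nu_k$ with $\nu_k\in P$. Substituting back gives $u_k'[\nu_k]=-j_k[\lambda_k]$. The map $\xi\mapsto w_k\xi+\nu_k$ preserves the fundamental alcove, so it has length zero in the extended affine Weyl group. Translation by $\nu_k$ has length $2(\nu_k,\delta)$ modulo $2$. Hence $\det w_k=\sgn([\nu_k])=\sgn(\gamma)^{j_k}$.

By Equation \ref{equ:alt}, for regular $y$ with $y^{p_k}$ central,
\[
\chi_{\lambda_k'}(y^{u_k'})=\frac{a_{u_k'(\lambda_k'+\delta)}(y)}{a_{u_k'\delta}(y)}=\sgn(\gamma)^{j_k}\chi_{\lambda_k}(y^{u_k}).
\]
Also $\rho_{\beta'}(x_k)\sim\e(\delta)^{-j_kq_k}\rho_\beta(x_k)$, which contributes the further factor $\sgn(\gamma)^{j_kq_k}$. The two signs cancel, so $W_{\beta'}(\lambda')=W_\beta(\lambda)$.
\end{proof}

For the choices in Remark \ref{rem:compare}, $\varepsilon=0$ when $N$ is even, and $\sgn$ is trivial when $N$ is odd. So Proposition \ref{prop:choices} proves \cite[Conjecture 2]{BSW}.

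\subsection{Examples}\label{subsec:examples}

\begin{example}[Realization of $G$ at any level]
Let $G$ be of type ADE. Take $g=0$, singular fibers $(h_G+1,1)$, $(h_G+1,-1)$, $(p,1)$, and $u=(1,-1,1)$. The first two factors of $\B$ are pointed with complex conjugate modular data, and their contributions cancel. So $M$ produces the modular data of $G$ at level $p-h_G$. For $\SL(3,\bbC)$ and $p>3$ this category is not self-dual.
\end{example}

\begin{example}[Isolated characters do not suffice]
Let $G=\SL(2,\bbC)$, $g=0$, and $n\geq4$. A non-Abelian $\rho$ has $\rho(h)=z=\pm I$. By Proposition \ref{prop:tor}, it is adjoint-acyclic exactly when three of the $\rho(f_k)$ are regular and the others are central. Its character is then determined by the classes of the $\rho(f_k)$. For fixed $z$, the sum of $1/\Tor$ over these characters is therefore at most the coefficient of $x^{n-3}$ in $\prod_k(A_k+B_kx)$, where
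\[
A_k=\sum_{\mu\in\mathcal{A}_{p_k},\,[\mu]=z}\frac{\Delta(\mu/p_k)^2}{p_k},\qquad
B_k=\frac{\#\{\zeta=\pm I\ |\ \zeta^{p_k}=z\}}{p_k^3}.
\]
For $p_k\geq3$, we have $A_k=1$ and $B_k\leq\frac1{27}$. For $p_k=2$, the pair $(A_k,B_k)$ is $(2,0)$ if $z=-I$ and $(0,\frac14)$ if $z=I$. So the two coefficients are at most
\[
2^{n_0}\binom{n-n_0}{n-3}27^{3-n}\leq\Bigl(\frac8{27}\Bigr)^{n-3}
\quad\text{and}\quad
4^{-n_0}\binom{n-n_0}{3}27^{3+n_0-n}\leq4^{3-n}.
\]
Hence $\sum1/(2\,\Tor)<\frac13$, and no set of adjoint-acyclic characters is admissible.
\end{example}

\begin{example}[Failure for $G_2$]
Propositions \ref{prop:CS}, \ref{prop:tor}, and \ref{prop:components} hold for $G_2$. Take $g=0$ and singular fibers $(7,1)$, $(7,1)$, $(9,1)$. Let $a$ and $b$ be the values of the short and long simple roots on $\mu$, so that $(\mu,\mu)/2=3a^2+3ab+b^2$. The set $\mathcal{A}_7$ has one element, and $\mathcal{A}_9$ consists of $(a,b)=(1,1),(1,2),(2,1)$. Thus there are three labels. Up to a constant, their CS invariants are $-\frac79$, $-\frac{13}9$, $-\frac{19}9$, so the candidate twists are the three cube roots of unity.

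By Equation \ref{equ:tor}, the values of $1/\Tor$ are proportional to $y_j=1/\sin^2(j\pi/9)$ for $j=2,1,4$, respectively. These numbers are the roots of the irreducible polynomial $3y^3-36y^2+96y-64$. A premodular category with these twists and with $d_\lambda^2$ proportional to $1/\Tor(\rho_\lambda)$ would have
\[
\frac{|\sum\theta_\lambda d_\lambda^2|^2}{D^4}=\frac{12^2-3\cdot32}{12^2}=\frac13.
\]
Then $D^2$ would be an integer by Equation \ref{equ:gauss}. But $D^2=12/y_j$ for some $j$, which is irrational. So no such category exists, whichever label is the vacuum.
\end{example}

\section{Modular tensor categories from hyperbolic manifolds}\label{sec:hyp}

In this section $G=\SL(2,\bbC)$, and labels are single adjoint-acyclic characters, exactly as in \cite{CQW}. We obtain the CS invariants from SFSs, and we adjust the torsions and traces by homology cobordisms. The handle construction is in the spirit of homology surgery \cite{CSh}.

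\subsection{Prescribing the Chern-Simons invariant and the torsion}

\begin{lemma}\label{lem:seed}
Let $c\in\bbQ/\bbZ$ with $2c\neq0$. Some integral homology sphere has an irreducible adjoint-acyclic representation to $\SL(2,\overline\bbQ)$ with CS invariant $c$.
\end{lemma}
\begin{proof}
Write $c=-q/p$ in lowest terms, so that $p\geq3$. Choose distinct primes $a,b>p$ with $aq\equiv1$ and $b\equiv q\bmod p$. Then $qa^3b^2\equiv1\bmod p$, so there are integers $q_2,q_3$ with $qa^3b^2+p(q_2b^2+q_3a^3)=1$. The SFS over the sphere with singular fibers $(p,q)$, $(a^3,q_2)$, $(b^2,q_3)$ is thus an integral homology sphere.

Take a non-Abelian $\rho$ with label $(2\delta,2a^2\delta,2b\delta)$. It is irreducible because $\pi$ is perfect, and it is adjoint-acyclic by Proposition \ref{prop:tor}. Its traces are algebraic, so it can be conjugated into $\SL(2,\overline\bbQ)$. By Proposition \ref{prop:CS}, $\CS(\rho)=-q/p-q_2a-q_3=c$ modulo $1$.
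\end{proof}

Let $X$ be an integral homology sphere, and let $w_1,\dots,w_m$ be elements of the free product $\Phi=\pi_1(X)*\langle t_1,\dots,t_m\rangle$. Attach $m$ one-handles to $X\times[0,1]$, and then $m$ two-handles along any framed link representing the $w_i$. This gives an oriented cobordism $\Omega$ from $X$ to a manifold $X'$. The map $\pi_1(X')\to\pi_1(\Omega)$ is onto, because $\Omega$ is built from $X'$ with $2$- and $3$-handles. A representation $\tilde\rho$ of $\Phi$ that kills the $w_i$ restricts to representations $\rho$ of $\pi_1(X)$ and $\rho'$ of $\pi_1(X')$, and $\rho'$ has the same image as $\tilde\rho$. Let $J=(\partial w_i/\partial t_j)$ be the matrix of Fox derivatives.

\begin{lemma}\label{lem:handles}
Suppose that the augmentation of $J$ is the identity matrix, that $\rho$ is adjoint-acyclic, and that $\det\Ad\,\tilde\rho(J)\neq0$. Then $X'$ is an integral homology sphere, $\rho'$ is adjoint-acyclic, and
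\[
\CS(\rho')=\CS(\rho),\qquad\Tor(\rho')=|\det\Ad\,\tilde\rho(J)|^2\,\Tor(\rho).
\]
\end{lemma}
\begin{proof}
The handle complex of $(\Omega,X)$ is $C_2\to C_1$, with boundary map given by $J$. That of $(\Omega,X')$ is the dual complex $C_3\to C_2$. With integer coefficients both are acyclic, so $X'$ is a homology sphere. The adjoint representation preserves a non-degenerate form, so with adjoint coefficients both boundary maps have determinant of absolute value $a=|\det\Ad\,\tilde\rho(J)|$. The two complexes are therefore acyclic, with torsions $a$ and $a^{-1}$. Computing the torsion of $\Omega$ from each end gives $a\,\Tor(\rho)=a^{-1}\Tor(\rho')$. The CS invariants agree because the flat connection extends over $\Omega$.
\end{proof}

To control $J$ we use the following groups. Let $\vartheta$ be an algebraic integer with minimal polynomial $f$. Let $R=\bbZ[\vartheta,1/N]$, where $N$ is an integer such that $30$, $\vartheta$, $\vartheta+1$, and $f'(\vartheta)$ are units of $R$. Every finite set of algebraic numbers lies in such a ring. Let $\Gamma\subset\SL(2,R)$ be generated by the upper and lower elementary matrices $u_\pm(a)$, $a\in R$. Let $\Lambda=\bbZ\times\End_R(\mathfrak{sl}_2(R))$.

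\begin{lemma}\label{lem:group}
The group $\Gamma$ is finitely generated and perfect. The ring homomorphism $\bbZ[\Gamma]\to\Lambda$ given by the augmentation and $\Ad$ is onto. For each quotient $\mathsf k$ of $R$ by a maximal ideal, $H^1(\Gamma;\mathfrak{sl}_2(\mathsf k))=0$.
\end{lemma}
\begin{proof}
For a unit $a$, set
\begin{equation}\label{equ:braid}
\omega(a)=u_+(a)u_-(-a^{-1})u_+(a)=u_-(-a^{-1})u_+(a)u_-(-a^{-1}).
\end{equation}
Then $\omega(a)\omega(1)^{-1}=\diag(a,a^{-1})$ lies in $\Gamma$. The group is generated by $\diag(N,N^{-1})$ and the $u_\pm(\vartheta^i)$ with $0\leq i<\deg f$. For $y=\diag(2,\frac12)$ we have $y^{\pm1}u_\pm(a)y^{\mp1}=u_\pm(a)^4$. Since $3$ is a unit, $\Gamma$ is perfect.

The element $u_\pm(a)-u_\pm(-a)$ of $\bbZ[\Gamma]$ maps to $(0,2a\,\mathrm{ad}\,e_\pm)$, where $e_\pm$ are the standard nilpotent matrices. Since $2$ is a unit, products of $\mathrm{ad}\,e_+$ and $\mathrm{ad}\,e_-$ give all nine matrix units up to units of $R$. So the image contains $0\times\End_R(\mathfrak{sl}_2(R))$ and the identity, and it equals $\Lambda$.

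A cocycle with values in $\mathfrak{sl}_2(\mathsf k)$ is the same as a homomorphism $\varphi\colon\Gamma\to\SL(2,\mathsf k[\epsilon]/\epsilon^2)$ lifting the reduction map. Conjugation by matrices congruent to $I$ changes it by coboundaries, so we may assume that $\varphi(y)$ is diagonal. Let $U=\varphi(u_+(a))$ have trace $2+b\epsilon$. It is conjugate to $U^4$, which has trace $2+16b\epsilon$, so $b=0$. Hence $(U-I)^2=0$, and conjugation by $\varphi(y)$ multiplies $U-I$ by $4$. As $3$ and $15$ are units, $U-I$ is strictly upper triangular. The same argument applies to $u_-$, so $\varphi(u_\pm(a))=u_\pm(s_\pm(a))$ with $s_\pm$ additive. After a diagonal conjugation, $s_+(1)=1$.

For a unit $a$, apply $\varphi$ to Equation \ref{equ:braid} and compare upper right entries. This gives $s_+(a)s_-(a^{-1})=1$, so $\varphi(\omega(a))=\omega(s_+(a))$. Conjugating $u_+(b)$ by $\omega(1)$ shows that $s_+=s_-=:s$. Conjugating it by $\diag(a,a^{-1})$ shows that $s(a^2b)=s(a)^2s(b)=s(a^2)s(b)$. The squares of units generate the ring $R$, since $2\vartheta=(\vartheta+1)^2-\vartheta^2-1$. So $s$ is a ring homomorphism. From $f(s(\vartheta))=0$ and the invertibility of $f'(\vartheta)$, the $\epsilon$-part of $s(\vartheta)$ vanishes. Hence $s$ takes values in $\mathsf k$, and the cocycle is zero.
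\end{proof}

\begin{proposition}\label{prop:prescribe}
Let $c\in\bbQ/\bbZ$ with $2c\neq0$, and let $\tau$ be a positive algebraic number. Given a finite subset of $\SL(2,\overline\bbQ)$, some integral homology sphere has an irreducible adjoint-acyclic representation with CS invariant $c$ and torsion $\tau$ whose image contains this subset.
\end{proposition}
\begin{proof}
Take $(X,\rho)$ from Lemma \ref{lem:seed}, and set $a=(\tau/\Tor(\rho))^{1/2}\in\overline\bbQ$. Choose $R$ so large that $a\in R$ and that $\Gamma$ contains the image of $\rho$ and the given subset. We also arrange that $\pi_1(X)$ fixes no nonzero vector in any $\mathfrak{sl}_2(\mathsf k)$. For this, stack the matrices $\Ad\,\rho(\gamma)-1$ over a finite generating set and invert a nonzero $3\times3$ minor. Extend $\rho$ to a surjection $\tilde\rho\colon\Phi\to\Gamma$, with $m\geq1$.

The Fox derivatives with respect to the $t_j$ define a cocycle $\nabla\colon\Phi\to\Lambda^m$. It vanishes on $\pi_1(X)$ and sends the $t_j$ to the standard basis. On $\ker\tilde\rho$ it is additive and satisfies $\nabla(\gamma w\gamma^{-1})=\gamma\nabla(w)$. Since $\bbZ[\Gamma]\to\Lambda$ is onto, $\nabla(\ker\tilde\rho)$ is a $\Lambda$-submodule of $\Lambda^m$.

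We claim that this submodule is all of $\Lambda^m$. Otherwise it is killed by a surjection from $\Lambda^m$ to a simple module. Composing with $\nabla$ gives a nonzero cocycle of $\Gamma$ that vanishes on $\rho(\pi_1(X))$. The simple module is either a cyclic group with trivial action or some $\mathfrak{sl}_2(\mathsf k)$. The first case is impossible because $\Gamma$ is perfect. In the second case, Lemma \ref{lem:group} shows that the cocycle is the coboundary of a vector. That vector is fixed by $\pi_1(X)$ and hence is zero, a contradiction.

We may therefore choose $w_1,\dots,w_m\in\ker\tilde\rho$ so that the image of $J$ over $\Lambda$ is diagonal, with first entry $(1,\diag(a,1,1))$ and all other entries $1$. Now apply Lemma \ref{lem:handles}.
\end{proof}

\subsection{Modular data from hyperbolic homology spheres}

\begin{theorem}\label{thm:all}
For every MTC $\C$, there are a closed hyperbolic integral homology sphere and an admissible set of irreducible adjoint-acyclic $\SL(2,\bbC)$-characters of it that produce the modular data of $\C$ with constant $2$. Each label has a single loop operator, in the two dimensional representation.
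\end{theorem}
\begin{proof}
The twists of $\C$ are roots of unity, the entries of $\tilde S$ are algebraic, and the $d_\beta$ are real and nonzero \cite{EGNO}. Choose $c_\beta\in\bbQ/\bbZ$ with $2c_\beta\neq0$ and $\theta_\beta=e^{-2\pi i(c_\beta-c_0)}$. By Proposition \ref{prop:prescribe}, for each simple object $\beta$ there are a homology sphere $X_\beta$, an irreducible adjoint-acyclic representation $\rho_\beta$, and elements $a_{\lambda\beta}\in\pi_1(X_\beta)$ such that
\[
\CS(\rho_\beta)=c_\beta,\qquad\Tor(\rho_\beta)=\frac{D^2}{2d_\beta^2},\qquad\Tr\rho_\beta(a_{\lambda\beta})=\frac{\tilde S_{\lambda\beta}}{d_\beta}.
\]

Let $X$ be the connected sum of the $X_\beta$, and extend each $\rho_\beta$ trivially over the other summands. This replaces a ball in $X_\beta$ by an integral homology ball on which the representation is trivial. So acyclicity, the torsion, and the CS invariant are unchanged. The characters of the $\rho_\beta$ are distinct, and $a_\lambda=\prod_\beta a_{\lambda\beta}$ satisfies $\Tr\rho_\beta(a_\lambda)=\tilde S_{\lambda\beta}/d_\beta$. With the loop operators $(a_\lambda,\bbC^2)$, the equations of Definition \ref{def:produce} hold for $K=2$.

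It remains to make the manifold hyperbolic. Apply Lemma \ref{lem:handles} to all the $\rho_\beta$ at once, with $m=1$, $w_1=t_1$, and $\tilde\rho_\beta(t_1)=I$. By a theorem of Myers \cite{Myers}, every loop in a closed orientable three manifold is homotopic to a knot with hyperbolic complement. Attach the $2$-handle along such a knot in $X\#(S^1\times S^2)$. By Thurston's Dehn surgery theorem, $X'$ is hyperbolic for all but finitely many framings. The CS invariants and torsions do not change, and the $a_\lambda$ lift along the surjection $\pi_1(X')\to\pi_1(\Omega)=\pi_1(X)$. The label set is admissible by Equation \ref{equ:admissible}.
\end{proof}

\section{Open questions}\label{sec:open}

The construction in Theorem \ref{thm:all} uses little about modular data beyond algebraicity. So the program can constrain MTCs only if the label set is determined by the manifold, as it is in Theorem \ref{thm:main}. Which MTCs arise when the label set must contain all adjoint-acyclic characters remains open.

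Our torsion was normalized by a circle action. It would be useful to have a replacement for SFSs with non-orientable base and for graph manifolds. For groups that are not simply laced, one can ask for which Seifert data a premodular category exists. Finally, the $F$- and $R$-symbols of $\B$ come from quantum groups, and we do not know how to read them from the flat connections on $M$.

\end{document}
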